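# The optimal rate of iterative learning control for nonlinear systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast an unknown continuous-time nonlinear plant can learn to track a reference by repeated feedforward trials. A single algorithm learns every task with a nonsingular input gain, under mild regularity assumptions. It needs no model, no control direction, no global Lipschitz bound and no good initial guess. Its error in trial $k$ is at most $e^{o(k)}(LT)^k/k!$, where $T$ is the horizon and $L$ is a local Lipschitz constant. No deterministic algorithm can improve the constant $LT$. The minimax number of trials for accuracy $\varepsilon$ is

$$\Theta\left(T+\frac{\log(1/\varepsilon)}{\log\left(e+\log(1/\varepsilon)/T\right)}\right).$$

We also study the classical learning law without a global Lipschitz bound. It can diverge doubly exponentially on a quadratic plant. For control-affine plants, a simple stopping rule makes the local spectral condition of Altın and Barton necessary and sufficient for global convergence.

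## 1. Previous results

Iterative learning control (ILC) runs a plant repeatedly on $[0,T]$ and corrects its input using the recorded tracking errors $e_k$. The classical law, going back to Arimoto, Kawamura and Miyazaki [1], is

$$u_{k+1}(t)=u_k(t)-\Gamma(t)e_k(t). \tag{1}$$

For plants of positive relative degree, $e_k$ is the appropriate derivative of the output error. The main known results for nonlinear plants are the following.

* **Globally Lipschitz plants.** Law (1) converges globally if $I-\Gamma D$ is a uniform contraction, where $D$ is the input gain [2, 3, 4]. The proof is a Picard-type estimate. Wu and Meng [5] select the learning gain from test inputs, again for globally Lipschitz dynamics.
* **Local convergence.** Altın and Barton [6] proved a linearization theorem for differential repetitive processes. It gives local exponential convergence of (1), without growth conditions, when $\max_t\rho(I-\Gamma(t)D(t))<1$. They describe this as a precursor to a global theory. Following [7], they note that a systematic theory of nonlinear ILC is open.
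* **Locally Lipschitz plants.** There are convergence results for restricted classes [8], with additional feedback [9], and in discrete time [10]. Adaptive schemes handle local Lipschitz nonlinearities and unknown control directions using feedback and a known parametric structure [4, 11].

Oracle lower bounds are known for abstract contractions [12]. They are geometric and do not apply to ILC, where causality allows faster convergence.

To my knowledge, no previous result gives a rate lower bound for all feedforward learning algorithms in this setting, or a model-free, globally convergent algorithm with an optimal rate. Theorems 1 and 2 give both. Theorems 4 and 5 address the global question left open in [6] for law (1).

## 2. Setting and results

### 2.1 Tasks and learners

A *task* consists of a plant

$$\dot x=f(x,u,t),\qquad x(0)=x_0,\qquad y=g(x,u,t),\qquad 0\le t\le T, \tag{2}$$

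and a reference $y_d$ produced by some continuous input $u^*$, with state $x^*$. Here $x\in\mathbb R^n$ and $u,y\in\mathbb R^m$. We choose the time unit so that $T\ge1$.

The maps $f,g$ are continuous, and locally Lipschitz in $(x,u)$ uniformly in $t$. As in [6], $y$ may stand for a derivative of the physical output. The plant is *control-affine* if

$$f=f_0(x,t)+B(x,t)u,\qquad g=g_0(x,t)+G(x,t)u.$$

We use the $\ell^1$ norm on $\mathbb R^m$, any norm on $\mathbb R^n$, and induced matrix norms. Write

$$\xi=x-x^*(t),\quad v=u-u^*(t),\quad e=g(x,u,t)-y_d(t),\quad D(t)=\partial_ug(x^*(t),u^*(t),t).$$

In a *trial*, a piecewise continuous input is applied and $e$ is recorded. Piecewise continuous means continuous except at finitely many points, where one-sided limits exist. A trial may be stopped at any time, and it ends if the state escapes to infinity.

A *learner* is any deterministic rule that chooses each input from the records of earlier trials and decides when to stop each trial. Put $E_k=\sup_{[0,T]}|e_k|$ if trial $k$ is completed, and $E_k=\infty$ otherwise.

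**Definition.** Let $K,H\ge1$ and $r=1/(160K^3)$. A task is *$(K,H)$-regular* if the following hold for all $t$.

* **(R1)** For $|\xi|,|v|\le1/K$, the map $g$ is $C^1$ in $u$, and each of
 $$|f(x,u,t)-f(x^*,u^*,t)|,\qquad |e|,\qquad \|\partial_ug(x,u,t)-D(t)\|$$
 is at most $K(|\xi|+|v|)$.
* **(R2)** $D$ is $K$-Lipschitz and $\|D(t)^{-1}\|\le K$.
* **(R3)** If $|\xi|,|e|\le1/K$, then $|v|\le K(|\xi|+|e|)$.
* **(R4)** $|u^*(0)|\le H$, and $|u^*(t)-u^*(s)|\le r/4$ whenever $|t-s|\le1/H$.

A task is *regular* if this holds for some $K,H$.

Condition (R4) only defines $H$. The definition imposes nothing away from the reference state, so instability and finite escape are allowed.

Every control-affine task with $D(t)$ invertible and Lipschitz is regular. A non-affine task is regular if $\partial_ug$ is locally Lipschitz, $D$ is Lipschitz, and $(\partial_ug)^{-1}$ is bounded for $x$ near $x^*(t)$ and all $u$. In that case (R3) follows from Hadamard's global inverse function theorem.

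A regular task has *loop gain* $L=\beta\kappa$ if $0<\beta\le K$, $0<\kappa\le K^2$, and for $|\xi|,|v|\le1/K$,

$$|f(x,u,t)-f(x^*,u^*,t)|\le K|\xi|+\beta|v|,\qquad |D(t)^{-1}(g(x,u^*,t)-y_d)|\le\kappa|\xi|. \tag{3}$$

The choice $L=K^3$ is always possible.

### 2.2 Main results

**Theorem 1 (a universal learner).** There is a learner, using only $m$, $T$ and the recorded errors, with the following properties on every $(K,H)$-regular task.

(a) There is $C=C(K,H,m)$ such that

$$E_k\le (CT/k)^k\qquad\text{for all }k\ge CT.$$

The same bound holds for $\sup|u_k-u^*|$ and $\sup|x_k-x^*|$.

(b) If the task has loop gain $L$, then $\limsup_k (k!\,E_k)^{1/k}\le LT$.

**Theorem 2 (lower bounds).** Fix any learner and any $T\ge1$.

(a) Let $K\ge3$ and $H\ge1$. For every $k\ge1$ there is a control-affine $(K,H)$-regular task with

$$E_k\ge\min\{1,cT/k\}^k,$$

where $c>0$ depends only on $K$.

(b) For every $L>0$ there is a regular, control-affine, globally Lipschitz task with loop gain $L$ and $\partial_ug\equiv I$ such that

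$$\limsup_k(k!\,E_k)^{1/k}\ge LT.$$

In both parts the state dimension is two.

Together, parts (b) give the exact value

$$\inf_{\text{learners}}\ \sup_{\text{tasks of loop gain }L}\ \limsup_{k\to\infty}\,(k!\,E_k)^{1/k}=LT.$$

Knowing the input gain and a global Lipschitz bound therefore does not improve the optimal rate.

**Corollary 3 (trial complexity).** Fix $K\ge3$, $H\ge1$ and $m$. For $0<\varepsilon<1$, let $N(\varepsilon,T)$ be the least $N$ for which some learner has $E_k\le\varepsilon$ for all $k\ge N$ on all $(K,H)$-regular tasks of horizon $T$. Then

$$N(\varepsilon,T)\asymp T+\frac{\log(1/\varepsilon)}{\log\left(e+\log(1/\varepsilon)/T\right)},$$

with constants depending only on $K,H,m$. In particular, they do not depend on the state dimension.

*Proof.* For fixed $a>0$, the function $\min\{1,aT/k\}^k$ is nonincreasing in $k$. It equals $\varepsilon$ at $k=aTz$, where $z>1$ solves $z\log z=s:=\log(1/\varepsilon)/(aT)$. This solution satisfies $z\asymp1+s/\log(e+s)$. Apply Theorems 1(a) and 2(a) with $a=C$ and $a=c$. ∎

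The results on the classical law are stated in Section 5.

## 3. Proof of Theorem 1

The learner extends the horizon step by step, estimates the input gain from jumps in the output, and restarts when a test fails. Extending the horizon resembles windowing in waveform relaxation. Searching until a test stops failing is familiar from universal adaptive control [13].

### 3.1 The learner

Let $h_p=4^{-p}T/\lceil T\rceil$. The intervals between consecutive multiples of $h_p$ are the *$p$-cells*. Let $b_1,\dots,b_m$ be the standard basis of $\mathbb R^m$.

**Round$(\tau,p,s)$** acts on a stored input $u$ on $[0,\tau]$, where $\tau$ is a multiple of $h_p$. Its trials stop at $\tau$.

1. Run a trial with $u$, and set $\eta=\exp(-2^pT)\sup|e|$. If $\eta=0$, end the round.
2. Let $\chi$ be the indicator of the second halves of the $p$-cells. For $i=1,\dots,m$, run a *probe* with input $u+\eta\chi b_i$. On each cell, let $\widehat D$ be the constant matrix whose $i$-th column is $1/\eta$ times the jump of $e$ at the cell's midpoint in probe $i$. At cell endpoints use either adjacent value.
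3. Perform $s$ *updates*. Each runs a trial with $u$ and replaces $u$ by $u-\widehat D^{-1}e$.

The round stops and *fails* as soon as $|e|>1$, the state escapes, or some $\widehat D$ is singular.

Fix a dense sequence in $\mathbb R^m$. **Attempt $N$** has three stages.

* **Start.** Try each of the first $4^N$ points of the sequence as $u(0)$, stopping at $t=0$. Store a point that minimizes $|e(0)|$ as a constant input on $[0,h_N]$.
* **March.** For $\tau=h_N,2h_N,\dots,T$, perform Round$(\tau,N,1)$. If $\tau<T$, extend $u$ to the next cell by the constant value $u(\tau)$.
* **Refine.** For the *levels* $p=N,N+1,\dots$, perform Round$(T,p,2^p)$ and then one test trial with $u$. The test fails unless the trial is completed with $\sup|e|\le2^{-2^p}$.

The learner begins with attempt 1 and moves to the next attempt at any failure. Since the cells are nested, the stored input in Round$(\tau,p,s)$ is continuous inside every $p$-cell.

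### 3.2 Estimates

On the current interval $[0,\tau]$, define

$$\|v\|_\lambda=\sup_{0\le t\le\tau}e^{\lambda(\tau-t)}|v(t)|,\qquad \mu=5K^3.$$

These weighted norms increase with $\lambda\ge0$ and dominate the supremum norm.

**Lemma A.**

(i) If $\|v\|_\mu\le1/K$, then the solution exists on $[0,\tau]$. Moreover $\sup|e|\le2K\|v\|_\mu$, and for all $\lambda\ge\mu$,

$$\|\xi\|_\lambda\le\frac{\beta}{\lambda-K}\|v\|_\lambda\le\tfrac14\|v\|_\lambda.$$

(ii) If a trial on $[0,\tau]$ has $E=\sup|e|$ with $Ee^{2K^2\tau}<K^{-2}$, then $\sup|v|\le Ke^{2K^2\tau}E$.

*Proof.* (i) As long as $|\xi|\le1/K$, (3) and Gronwall's inequality give

$$|\xi(t)|\le\beta\int_0^te^{K(t-s)}|v(s)|\,ds\le\frac{\beta}{\lambda-K}e^{-\lambda(\tau-t)}\|v\|_\lambda .$$

For $\lambda=\mu$ this is at most $1/(4K)$, so the estimate holds on all of $[0,\tau]$. The bound on $e$ follows from (R1).

(ii) As long as $|\xi|+E\le K^{-2}$, (R3) gives $|v|\le K(|\xi|+E)\le1/K$. Then (R1) gives $|\dot\xi|\le2K^2(|\xi|+E)$. Hence $|\xi(t)|+E\le Ee^{2K^2t}<K^{-2}$, and the estimates persist up to $\tau$. ∎

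**Lemma B.** Suppose $2^p\ge8K^3$, and $w:=\|v\|_\mu\le r$ at the start of Round$(\tau,p,s)$. Then the round does not fail, and each probe input is within $3Kw$ of $u^*$ in $\|\cdot\|_\mu$. Each update $v\mapsto v^+$ satisfies

$$\|v^+\|_\lambda\le\Big(\frac{L}{\lambda-K}+20K^3w+5K^24^{-p}\Big)\|v\|_\lambda\le\tfrac12\|v\|_\lambda\qquad(\lambda\ge\mu). \tag{4}$$

In particular, the round ends with $\|v\|_\mu\le2^{-s}w$.

*Proof.* If $\eta=0$, then $v=0$ by Lemma A(ii), and there is nothing to prove.

Otherwise, since $2^p\ge\mu$, Lemma A(i) gives $\|\eta\chi b_i\|_\mu\le\sup|e|\le2Kw$. Each probe therefore has input error at most $3Kw\le1/K$. Its state error is at most $Kw$, and its output error is at most $6K^2w<1$.

Let $t_0$ be a cell midpoint and $\tilde x$ the state in probe $i$. The jump divided by $\eta$ is

$$\int_0^1\partial_ug\big(\tilde x(t_0),u(t_0)+\sigma\eta b_i,t_0\big)b_i\,d\sigma.$$

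By (R1), this is within $4K^2w$ of $D(t_0)b_i$. The induced $\ell^1$ norm is the largest column norm, so (R2) gives

$$\|\widehat D(t)-D(t)\|\le\Delta:=4K^2w+K4^{-p}.$$

We have $5K\Delta\le\frac18+\frac5{64}<\frac14$. Hence $\widehat D$ is invertible, with

$$\|\widehat D^{-1}\|\le2K,\qquad \|\widehat D^{-1}D\|\le1+2K\Delta.$$

Now consider an update, and assume inductively that $\|v\|_\mu\le w$. Write

$$e=\overline Dv+\big(g(x,u^*,t)-y_d\big),\qquad \overline D=\int_0^1\partial_ug(x,u^*+\sigma v,t)\,d\sigma .$$

Here $\|\overline D-D\|\le2Kw\le\Delta$. Since

$$v^+=\widehat D^{-1}(\widehat D-\overline D)v-\widehat D^{-1}\big(g(x,u^*,t)-y_d\big),$$

we get

$$|v^+|\le4K\Delta|v|+(1+2K\Delta)\kappa|\xi|.$$

By Lemma A(i) and $L/(\lambda-K)\le1/4$,

$$\|v^+\|_\lambda\le\Big(\frac{L}{\lambda-K}+5K\Delta\Big)\|v\|_\lambda.$$

This is (4), and it closes the induction. ∎

### 3.3 Restarts end after $O(T)$ trials

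In the rest of this section, $C$ denotes constants depending only on $K,H,m$.

Choose $N_0=N_0(K,H,m)$ with $2^{N_0}\ge8K^3$ and $4^{N_0}\ge H$. Take it so large that every point of norm at most $H$ is within $r/(2K^2)$ of one of the first $4^{N_0}$ points of the dense sequence.

*Attempt $N_0$ never fails.* By (R1), some starting value gives $|e(0)|\le r/(2K)$. By (R3), the selected value is then within $r/2$ of $u^*(0)$. Put $h=h_{N_0}$. Then $e^{\mu h}\le4/3$, so (R4) gives $\|v\|_\mu\le r$ on the first cell.

If a marching round starts with $\|v\|_\mu\le r$, it ends with $\|v\|_\mu\le r/2$. After extension to the next cell, the norm on the longer interval is at most $e^{\mu h}(r/2+r/4)\le r$. The march therefore succeeds.

After refinement level $p$, we have $\|v\|_\mu\le r2^{-2^p}$. The test is passed because $2Kr<1$.

*Earlier attempts cannot fail late.* Let $p_0$ be the least $p\ge N_0$ such that

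$$Ke^{7K^3T}2^{-2^p}\le r.$$

Then $2^{p_0}\le CT$. If any attempt passes the test at level $p_0$, Lemma A(ii) gives $\|v\|_\mu\le r$. By Lemma B, that attempt then passes every later round and test.

Thus some attempt $N\le N_0$ runs forever, and each earlier attempt fails by the end of level $p_0$. Let $k_0$ be the total number of trials up to the end of level $p_0+1$ of the final attempt. Then

$$k_0\le\sum_{N\le N_0}\Big(4^N+(m+2)4^N\lceil T\rceil+\sum_{p=1}^{p_0+1}(m+2+2^p)\Big)\le CT .$$

### 3.4 The rate

If a refinement round finds $\eta=0$, then $u=u^*$ from that trial onward. We need only consider trials before this happens.

Each level $p\ge p_0+2\ge5$ starts with $w\le r2^{-2^{p-1}}\le r4^{-p}$. The contraction factor in (4) is therefore at most

$$\frac{L}{\lambda-K}+6K^24^{-p}.$$

Fix $k>k_0$ with $k\ge5K^3T$, and set

$$\lambda=K+k/T,\qquad q=LT/k<1,\qquad A=6K^2/q.$$

The weight $\lambda$ is used only in the analysis, so it may depend on $k$.

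Let $J$ be the number of updates among trials $k_0+1,\dots,k-1$. Each level has $m+2$ other trials, and at most $1+\log_2k$ levels are involved. Hence

$$k-J\le S_k:=k_0+1+(m+2)(1+\log_2k).$$

Using $\log(1+z)\le\frac43z^{3/4}$, we have

$$\sum_{p\ge5}2^p\log(1+A4^{-p})\le\tfrac43A^{3/4}\sum_{p\ge5}2^{-p/2}\le A^{3/4}.$$

The input stored before trial $k$ therefore satisfies

$$\|v\|_\lambda\le re^{\lambda T}q^J\exp(A^{3/4}).$$

Trial $k$ uses this input or a probe around it. By Lemmas A and B, its input, state and output errors are all at most $6K^2\|v\|_\lambda$. Since $6K^2r<1$, they are at most

$$\Big(\frac{eLT}{k}\Big)^k\exp\Big(KT+S_k\log\frac{k}{LT}+\Big(\frac{6K^2k}{LT}\Big)^{3/4}\Big). \tag{5}$$

For a fixed task, the argument of the exponential is $o(k)$. Stirling's formula gives (b).

For (a), take $L=K^3$. We have $S_k\le C(T+\log k)$, $T\log(k/T)\le k$ and $(\log k)^2\le Ck$. So the argument of the exponential in (5) is at most $Ck$, uniformly in $T\ge1$. This proves (a). ∎

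## 4. Proof of Theorem 2

It suffices to treat $m=1$, since we can append trivial channels $y_i=u_i$. We build the plant in response to the learner, following the resisting-oracle method of Nemirovski and Yudin [14].

The difficulty is that a trial reveals a whole trajectory. A rapidly oscillating input could sweep the state across the reference and explore the plant there. We prevent this with a second state that accumulates all past deviations.

### 4.1 The adversary

Use the $\ell^1$ norm on $\mathbb R^2$, and consider

$$\dot x_1=u+F(|x|,t),\qquad \dot x_2=2L|x|,\qquad x(0)=0,\qquad y=u+F(|x|,t), \tag{6}$$

with $y_d=0$. The function $F(z,t)$ is continuous, and $L$-Lipschitz in $z\ge0$.

Here $x^*=0$, $u^*=-F(0,\cdot)$ and $D=1$. Conditions (R1)–(R3) hold for every $K\ge\max\{1,3L\}$, and (3) holds with $\beta=1$ and $\kappa=L$. Along every solution, $z=|x|$ satisfies

$$z(t)=|x_1(t)|+2L\int_0^tz. \tag{7}$$

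Fix $\tau\in(0,T]$ and $\delta>0$, and put

$$d_0(t)=\delta e^{2L(t-\tau)},\qquad \varphi(t)=\min\{1,\delta/d_0(t)\}.$$

Thus $\varphi=1$ on $[0,\tau]$.

A *position* is a pair $(F,d)$, with $F$ as above and $d$ continuous, such that

* $d>0$ on $(0,T]$;
* $F(\cdot,t)$ is constant on $[0,d(t)]$;
* $d(t)\ge2L\int_0^td$ for all $t$.

The region $z<d(t)$ is the part of the plant that the adversary may still change. The initial position is $(0,d_0)$.

Suppose the learner chooses $u$ at the position $(F,d)$. If $u$ is specified only on an initial interval, extend it by zero. For $\theta\in[-1,1]$, define

$$F^\theta(z,t)=F(z,t)+\theta L\varphi(t)\,(d(t)-z)_+ .$$

This is $L$-Lipschitz in $z$, because the two summands vary on complementary intervals. Let $x^\theta$ solve (6) with $F^\theta$ and $u$, and put $z^\theta=|x^\theta|$.

The adversary chooses $\theta$, reports the corresponding output, and moves to the pair

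$$d^\theta=\min\{d,z^\theta\},\qquad \widetilde F(z,t)=F^\theta\big(\max\{z,d^\theta(t)\},t\big).$$

By (7), $d^\theta(t)\ge2L\int_0^td^\theta$. So $(\widetilde F,d^\theta)$ is a position provided $z^\theta>0$ on $(0,T]$.

This proviso fails for at most one $\theta$. Indeed, if $z^\theta(t_0)=0$ with $t_0>0$, then (7) gives $x^\theta=0$ on $[0,t_0]$. It follows that $u+F(0,t)+\theta L\varphi d=0$ almost everywhere near $t=0$, which determines $\theta$.

The new function satisfies

$$\widetilde F=F^\theta\ \text{ for }z\ge d^\theta,\qquad \widetilde F=F\ \text{ for }z\ge d,\qquad |\widetilde F-F|\le L\varphi\,(d-d^\theta). \tag{8}$$

So later moves never change the plant along an earlier trajectory. By uniqueness of solutions, every later plant reproduces all earlier reports. Telescoping (8) also gives $|F|\le L\delta$ at every stage.

### 4.2 The key inequality

Define

$$I_j(d)=\int_0^\tau\frac{(\tau-t)^j}{j!}\,d(t)\,dt .$$

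**Lemma C.** From any position $(F,d)$ and for any $j\ge1$, the adversary can answer the next $j$ trials so that the last one satisfies

$$\int_0^\tau z\ge\tfrac12L^jI_j(d).$$

*Proof.* Consider one trial and compare the choices $\theta=\pm1$. For $t\le\tau$, the Lipschitz bound on $F^\pm$ gives

$$x_1^\pm(t)=\int_0^t\big(u(s)+F(0,s)\big)ds\pm L\int_0^td+R^\pm(t),\qquad |R^\pm(t)|\le L\int_0^tz^\pm .$$

Subtracting eliminates the learner's input:

$$|x_1^+(t)|+|x_1^-(t)|\ge2L\int_0^td-L\int_0^t(z^++z^-).$$

By (7), it follows that $z^+(t)+z^-(t)\ge2L\int_0^td$. Therefore

$$d^+(t)+d^-(t)\ge\min\{d(t),\,z^+(t)+z^-(t)\}\ge2L\int_0^td .$$

Multiply by $(\tau-t)^i/i!$ and integrate over $[0,\tau]$. For each $i\ge0$, one of the two signs satisfies

$$I_i(d^\pm)\ge L\,I_{i+1}(d).$$

The quantity $I_i(d^\theta)$ is continuous in $\theta$, and at most one $\theta$ is excluded. Some admissible $\theta$ therefore satisfies

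$$I_i(d^\theta)\ge2^{-1/j}L\,I_{i+1}(d).$$

Make these choices successively for $i=j-1,\dots,0$. In the last trial $z^\theta\ge d^\theta$, which proves the lemma. ∎

### 4.3 Proof of part (b)

Take $\tau=T$ and $\delta=1$. A completed trial with error $E$ has $|x_1|\le TE$. By (7) and Gronwall's inequality,

$$\int_0^Tz\le T^2e^{2LT}E.$$

The adversary plays in blocks $i=1,2,\dots$. Suppose block $i$ starts after $k$ trials, at the position $(F,d)$. Put $t_i=T/(2i)$. Then

$$I_j(d)\ge\frac{(T-t_i)^j}{j!}\int_0^{t_i}d,$$

and the last integral is positive. By Lemma C, a sufficiently long block of $j$ trials forces

$$\big((k+j)!\,E_{k+j}\big)^{1/(k+j)}\ge(1-1/i)LT .$$

At the end of the block, replace $d$ by $d/2$. This is again a position.

Let $(F_k,d_k)$ be the position after $k$ trials. The halvings ensure that $d_k\to0$ uniformly. By (8), $|F_{k'}-F_k|\le Ld_k$ for $k'\ge k$. So $F_k$ converges uniformly to a continuous $F$ that is $L$-Lipschitz in $z$.

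The limit agrees with $F_k$ on $z\ge d_k(t)$. The single plant (6) with this $F$ therefore reproduces every report. Since the learner is deterministic, it chooses the same inputs on this plant. This proves (b).

### 4.4 Proof of part (a)

Take $L=1$, $\tau=T/2$ and $\delta=r/8$. Replace the output in (6) by

$$y=(1-\psi(x_2))\big(u+F(|x|,t)\big)+\psi(x_2),\qquad \psi(s)=\min\{1,(s-1)_+\}.$$

The state equations are unchanged, and so is the output for $|x|\le1$. Since $|F|\le r/8$, the task is $(K,H)$-regular.

A report still depends on $F$ only through its values along the trajectory. Hence Lemma C and the consistency of the reports remain valid.

Apply Lemma C with $j=k$ from the initial position, and take the final $F$ as the plant. We may assume that trial $k$ is completed. In that trial,

$$x_2(\tau)=2\int_0^\tau z\ge I_k(d_0)\ge\delta e^{-T}\frac{(T/2)^{k+1}}{(k+1)!}.$$

Since $\dot x_2\ge2x_2$ and $(k+1)!\le(2k)^{k+1}$,

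$$x_2(T)\ge X:=\delta\Big(\frac{T}{4k}\Big)^{k+1}.$$

If $k\le\delta T/8$, then $X\ge2$. So $y(T)=1$ and $E_k\ge1$.

Otherwise $T<8k/\delta$. Using $T\ge1$ and $4k\le4^k$, we get

$$\min\{1,X\}\ge\Big(\frac{\delta T}{16k}\Big)^k.$$

Until $x_2$ first reaches $\min\{1,X\}$, we have $y=\dot x_1$. Up to that time, $|x_1|\le TE_k$ and $x_2\le Te^{2T}E_k\le e^{3T}E_k$. Hence

$$E_k\ge e^{-24k/\delta}\Big(\frac{\delta T}{16k}\Big)^k.$$

This proves (a) with $c=\delta e^{-24/\delta}/16$. ∎

## 5. The classical law without a global Lipschitz bound

In this section the plant is control-affine, $\Gamma$ is continuous, and trials are numbered from zero. The local condition of [6] is

$$\max_{0\le t\le T}\rho\big(I-\Gamma(t)D(t)\big)<1. \tag{9}$$

### 5.1 The classical law can diverge

**Theorem 4.** Let $a,\gamma>0$. Consider the plant

$$\dot x_1=u_1,\qquad \dot x_2=u_2-x_1^2,\qquad x(0)=0,\qquad y=\dot x,$$

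with the ramp reference $x^*(t)=(at,0)$. Apply (1) from the zero input, with

$$\Gamma=\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}.$$

If $\gamma aT^2>128$, then $\sup_t|x_k(t)|$ grows at least doubly exponentially in $k$.

This plant is fully actuated and has no finite escape. Its input gain is identically $I$, so $\rho(I-\Gamma D)=0$, and $\|I-\Gamma D\|=\gamma$ can be arbitrarily small.

*Proof.* Let $p_k$ be the first state component in trial $k$. The second input component in trial $k+1$ is $p_k^2$. Therefore $p_0=0$, $p_1=at$, and

$$\dot p_{k+1}=a+\gamma\,(p_k^2-p_{k-1}^2)\qquad(k\ge1).$$

So $p_k$ is a polynomial of degree $2^k-1$. Its leading coefficient satisfies $c_1=a$ and

$$c_{k+1}=\frac{\gamma c_k^2}{2^{k+1}-1}.$$

The numbers $\alpha_k=\gamma c_k/2^{k+2}$ satisfy $\alpha_{k+1}\ge\alpha_k^2$. Hence $\alpha_k\ge(\gamma a/8)^{2^{k-1}}$.

By Chebyshev's theorem, a monic polynomial of degree $d\ge1$ has supremum norm at least $2(T/4)^d$ on $[0,T]$. Thus

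$$\sup|p_k|\ge\frac{2^{k+5}}{\gamma T}\Big(\frac{\gamma aT^2}{128}\Big)^{2^{k-1}}.\qquad∎$$

Stability of the plant does not prevent this. Add $-x$ to the right-hand side, which makes the plant input-to-state stable, and take $y=\dot x+x$ and $y_d=(ae^{-2t},0)$. Then $p_k$ is a polynomial in $e^{-t}$ of degree $2^k$ with no constant term. The moduli of its leading coefficients obey the same recursion. The iteration therefore diverges when $\gamma a(1-e^{-T})^2>128$.

### 5.2 A stopping rule makes the local condition global

We now allow perturbations of size $\nu_k$. Trial $k$ starts with $|x_k(0)-x_0|\le\nu_k$. The measured error $\tilde e_k$ is piecewise continuous, with $|\tilde e_k-e_k|\le\nu_k$.

Given a threshold $\varepsilon_k>0$, stop trial $k$ at the first time $\tau_k$ at which $\int_0^{\tau_k}|\tilde e_k|=\varepsilon_k$. If there is no such time, let $\tau_k=T$. Set

$$u_{k+1}(t)=\begin{cases}u_k(t)-\Gamma(t)\tilde e_k(t),&t\le\tau_k,\\ u_k(t),&t>\tau_k.\end{cases} \tag{10}$$

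If the state escapes before the trial is stopped, leave the input unchanged. Learning from shortened trials has been studied for linear discrete-time systems [15, 16]. Here it removes all growth conditions.

**Theorem 5.** Consider any control-affine task.

(a) Let $\varepsilon_k=(k+1)^{-1/2}$ and $\nu_k=0$. Then $u_k\to u^*$ uniformly for every piecewise continuous $u_0$ if and only if (9) holds. In that case all but finitely many trials are completed, and $E_k\to0$ exponentially.

(b) Assume (9). There are $\varepsilon^*,c,C>0$ with the following property. If $\varepsilon_k\equiv\varepsilon\le\varepsilon^*$ and $\nu_k\le c\varepsilon$, then for every $u_0$ all but finitely many trials are completed, and

$$\limsup_kE_k\le C\limsup_k\nu_k.$$

If $\nu_k\to0$ exponentially, then so does $E_k$.

*Proof.* We prove sufficiency in (a) together with (b). Take $c,\varepsilon^*\le1$. Constants $C$ may depend on the task and $\Gamma$, but not on $u_0$, $c$ or the thresholds.

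*Step 1: the state stays near the reference.* Condition (9) makes $D(t)=G(x^*(t),t)$ invertible. So $G^{-1}$ is bounded in a tube around $x^*$. Since the plant is affine in $u$, the following hold in that tube for all $u$:

$$|\dot\xi|+|e|\le C(|\xi|+|v|),\qquad |v|\le C(|\xi|+|e|).$$

While the state is in the tube, Gronwall's inequality gives both

$$|\xi_k(t)|\le C\Big(\nu_k+\int_0^t|\tilde e_k|\Big),\qquad |\xi_k(t)|\le C\Big(\nu_k+\int_0^t|v_k|\Big). \tag{11}$$

Choose $\varepsilon^*$ small, and discard the finitely many trials with $\varepsilon_k>\varepsilon^*$. By the first bound, the state stays in the tube until the trial stops, and $|\xi_k|\le C\varepsilon_k$ on $[0,\tau_k]$.

*Step 2: the inputs stay bounded and contract where they are updated.* Choose $q_0<1$ larger than the maximum in (9). Define

$$|w|_t=\sup_{j\ge0}q_0^{-j}\big|(I-\Gamma(t)D(t))^jw\big|.$$

By compactness and Cauchy's formula on the circle of radius $q_0$, these norms are equivalent to $|\cdot|$ uniformly in $t$. In the norm $|\cdot|_t$, the matrix $I-\Gamma(t)D(t)$ has norm at most $q_0$.

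For $t\le\tau_k$,

$$v_{k+1}=\big(I-\Gamma G(x_k,t)\big)v_k-\Gamma\big(g(x_k,u^*,t)-y_d\big)-\Gamma(\tilde e_k-e_k).$$

After decreasing $\varepsilon^*$, we obtain

$$|v_{k+1}(t)|_t\le q_1|v_k(t)|_t+C\big(|\xi_k(t)|+\nu_k\big),\qquad q_1=\tfrac12(1+q_0). \tag{12}$$

For $t>\tau_k$ the input is unchanged. It follows that $|v_k(t)|\le M$ for all $k,t$, where $M\ge1$ may depend on $u_0$.

Put $W_k(s)=\sup_{t\le s}e^{-\lambda t}|v_k(t)|_t$. For a sufficiently large fixed $\lambda$, (11) and (12) give $q<1$ such that

$$W_{k+1}(s)\le qW_k(s)+C\nu_k\qquad\text{whenever }s\le\tau_k. \tag{13}$$

*Step 3: the stopping times reach $T$.* Consider the trials $N\le k\le2N$ for large $N$, and put $\bar\varepsilon=\varepsilon_{2N}$. In these trials $\varepsilon_k\ge\bar\varepsilon$ and $\nu_k\le c\bar\varepsilon$.

Suppose that $\tau_k\ge s$ for all $k'\le k\le2N$, where $k'\ge N$. Use (13) on $[0,s]$ and the bound $|v_k|\le M$ after $s$. Together with (11), this gives

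$$\int_0^t|\tilde e_k|\le C_1\big(Mq^J+c\bar\varepsilon+M(t-s)_+\big)$$

for $k'+J\le k\le2N$ and $t\le\tau_k$.

Choose $c\le1/(4C_1)$ and $h=\bar\varepsilon/(4C_1M)$. Let $J\ge1$ be the least integer with $C_1Mq^J\le\bar\varepsilon/4$. The right-hand side is then less than $\bar\varepsilon$ for $t\le s+h$. Hence

$$\tau_k\ge\min\{s+h,T\}\qquad\text{for }k'+J\le k\le2N.$$

Start from $s=0$ and $k'=N$, and repeat this argument $\lceil T/h\rceil$ times. In both (a) and (b),

$$J\lceil T/h\rceil=O\big(\bar\varepsilon^{-1}\log(2/\bar\varepsilon)\big)=o(N).$$

So for all large $N$, we have $\tau_k=T$ whenever $3N/2\le k\le2N$. These ranges cover all large $k$. The convergence statements now follow from (13) with $s=T$ and from $E_k\le C(W_k(T)+\nu_k)$.

*Necessity in (a).* Suppose $Q=I-\Gamma(t_0)D(t_0)$ has $\rho(Q)\ge1$. There is a real vector $w$ with $\inf_j|Q^jw|>0$. Let $u_0=u^*$ before $t_0$, and $u_0=u^*+w$ from $t_0$ onward.

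Every trial then follows $x^*$ up to $t_0$. Each update either multiplies $v_k(t_0)$ by $Q$ or leaves it unchanged. Hence $v_k(t_0)\not\to0$. ∎

## 6. Scope

Theorem 1 assumes exact resets and measurements, and its probes are very small. It establishes the optimal rate, whereas Theorem 5 is the result that tolerates noise. During the initial $O(T)$ trials of Theorem 1, no bound on the unmeasured state is claimed.

Theorem 2 concerns deterministic feedforward learners. Its hard plants are Lipschitz rather than smooth, and they have an unstable internal state. It does not exclude faster learning with randomization, feedback within a trial, or additional smoothness.
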